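\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\newcommand{\ora}{\overrightarrow}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\dist}{\operatorname{dist}}

\title{Short proofs for strong complete minors in tournaments and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Axenovich, Gir\~ao, Snyder and Weber proved that a tournament contains a strong
$\ora{K}_r$ minor if its dichromatic number is at least $2r$, or if its minimum
out-degree is at least $Cr\sqrt{\log r}$ for an absolute constant $C$. We give
short proofs of both theorems. For the first, we choose one transitive set in
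each layer of a breadth-first search and colour by parity, which removes the case
analysis from the original argument. For the second, we greedily choose directed
triangles that are joined in both directions to many vertices of one small set.
This reduces the theorem directly to the undirected theorem of Kostochka and
Thomason, without linkages, weak minors or random choices. We also give short
proofs of the two theorems of the same authors on general digraphs.
\end{abstract}

\maketitle

\section{Introduction}

Large chromatic number and large average degree each force a graph to contain a
large complete minor. Kostochka~\cite{K} and Thomason~\cite{T} showed that average
degree of order $r\sqrt{\log r}$ forces a $K_r$ minor, and random graphs show that
this order is correct~\cite{BCE}. Hadwiger conjectured that chromatic number $r$ is
enough. A recent preprint~\cite{O} gives counterexamples, while another, by Norin
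and Steiner~\cite{NS}, shows that a bound linear in $r$ does hold.

This paper concerns the corresponding questions for digraphs. A digraph contains a
\emph{strong $\ora{K}_r$ minor} if it has $r$ disjoint non-empty vertex sets, the
\emph{branch sets}, each inducing a strongly-connected subdigraph, with an edge
from each set to each other set. Strong minors were studied by Jagger~\cite{J} and
by Kim and Seymour~\cite{KS}. A transitive tournament has no strong $\ora{K}_2$
minor, so average degree is of no use here. Two natural replacements are the
minimum out-degree $\delta^+(D)$ and Neumann-Lara's \emph{dichromatic number}
$\chi(D)$~\cite{N}, the least number of colours in a vertex colouring of $D$ with
no monochromatic directed cycle.

Axenovich, Gir\~ao, Snyder and Weber~\cite{AGSW} showed that either parameter
forces large strong complete minors in tournaments, and that only the dichromatic
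number does so in general digraphs. M\'esz\'aros and Steiner~\cite{MS} then showed
that if chromatic number $m$ forces a $K_r$ minor in graphs, then dichromatic
number $2m-1$ forces a strong $\ora{K}_r$ minor in digraphs. This greatly improves
the general bound of~\cite{AGSW}, but it does not give either theorem on
tournaments. We know of no earlier proofs of those two theorems besides the
original ones, and our main purpose is to give simpler ones.

\subsection{Our results}

We keep the notation of~\cite{AGSW}.

\begin{definition}
The maximum number of branch sets in a strong complete minor of a digraph $D$ is
denoted by $\sm(D)$.
\end{definition}

The four theorems below are due to Axenovich, Gir\~ao, Snyder and Weber, up to the
small changes in the bounds that we point out. Our contribution is their proofs.

\begin{theorem}\label{thm:chi}
For every integer $r\ge1$, every tournament $T$ with $\chi(T)\ge 2r-1$ has
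$\sm(T)\ge r$. On the other hand, for each $r\ge2$ some tournament of dichromatic
number $r$ has no strong $\ora{K}_r$ minor.
\end{theorem}

The bound stated in~\cite{AGSW} is $2r$, although the argument there also gives
$2r-1$. That argument finds a strongly-connected dominating set of dichromatic
number two. It takes four claims, and the colouring is split into cases according
to the number of distance layers and the position of a certain sink. We prove the
same lemma, and we borrow its starting point: a transitive set ending at a vertex
of maximum out-degree, and distance layers. We then choose a transitive set in
\emph{every} layer. One colouring rule now applies throughout, and each required
property takes two or three lines to check.

\begin{theorem}\label{thm:degree}
There is an absolute constant $C$ such that, for every integer $r\ge1$, every
tournament $T$ with $\delta^+(T)\ge Cr\sqrt{\log r}$ has $\sm(T)\ge r$. The order
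of magnitude $r\sqrt{\log r}$ cannot be lowered.
\end{theorem}

The proof in~\cite{AGSW} has two branches. If some subtournament is highly
connected, it combines a lemma on nearly-regular sets with Jagger's theorem on weak
minors~\cite{J} and Pokrovskiy's linkage theorem~\cite{P}. Otherwise it repeatedly
extracts matchings from small cut-sets, completes their edges to triangles at
random, and applies the Kostochka--Thomason theorem to an auxiliary graph on the
triangles.

We keep only the last idea, that of applying the Kostochka--Thomason theorem to an
auxiliary graph. Our graph is bipartite, with triangles on one side and
\emph{single vertices} on the other. Since the triangles need not be joined to one
another, they can be chosen greedily, and connectivity plays no part. The outcome
is an elementary statement (Proposition~\ref{prop:reduction}): minimum out-degree
$300k$ yields an auxiliary graph of average degree at least $k$.

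For completeness we also treat general digraphs.

\begin{theorem}\label{thm:negative}
For every $k\ge1$ there is a digraph $D$ with $\delta^+(D)=k$ and $\sm(D)\le2$.
\end{theorem}

\begin{theorem}\label{thm:digraph}
For every integer $r\ge1$, every digraph $D$ with $\chi(D)\ge(4^r-1)/3$ has
$\sm(D)\ge r$.
\end{theorem}

The bound in~\cite{AGSW} is $r4^r$. Ours is far weaker than that of~\cite{MS}, but
its proof is two paragraphs long and needs no result on undirected graphs.

\subsection{Organization}

Sections~\ref{sec:notation} and~\ref{sec:prelim} contain notation and three
standard facts. Section~\ref{sec:const} gives the examples needed for
Theorems~\ref{thm:chi}, \ref{thm:degree} and~\ref{thm:negative}. The two main
proofs are in Section~\ref{sec:tourn}, which does not depend on
Section~\ref{sec:const}. Theorem~\ref{thm:digraph} is proved in
Section~\ref{sec:digraphs}, and Section~\ref{sec:final} has some closing remarks.

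\section{Notation and terminology}\label{sec:notation}

Digraphs are finite and non-empty, with no loops or parallel edges. Logarithms are
to base $2$. We write $u\to v$ if $uv$ is an edge, and $X\to Y$ if $x\to y$ for all
$x\in X$ and $y\in Y$. The out-neighbourhood of $v$ is $N^+(v)$, and
$d^+(v)=|N^+(v)|$. The length of a shortest directed path from $u$ to $v$ is
$\dist(u,v)$, and either argument may be replaced by a set. For a vertex set $X$ we
abbreviate $\chi(D[X])$ to $\chi(X)$.

A non-empty vertex set is \emph{strong} if it induces a strongly-connected
subdigraph. In particular, single vertices and directed triangles are strong. Two
disjoint sets are \emph{joined} if there is an edge from each to the other. Thus
the branch sets of a strong complete minor are disjoint, strong and pairwise
joined. A vertex $u\notin X$ is \emph{mixed} on $X$ if it has both an in-neighbour
and an out-neighbour in $X$, that is, if $\{u\}$ and $X$ are joined.

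A set is \emph{acyclic} if it spans no directed cycle. In a tournament such a set
is called \emph{transitive}. It can be ordered so that all its edges point
forwards, and its first and last vertices are its \emph{source} and \emph{sink}.

\section{Preliminaries}\label{sec:prelim}

The first fact goes back to Landau~\cite{L}.

\begin{lemma}\label{lem:triangle}
If $u\to v$ in a tournament and $d^+(u)\le d^+(v)$, then $v\to w\to u$ for some
vertex $w$.
\end{lemma}

\begin{proof}
Otherwise $N^+(v)\cup\{v\}\subseteq N^+(u)$, so $d^+(u)>d^+(v)$.
\end{proof}

\begin{lemma}\label{lem:component}
Every digraph $D$ has a strong set $X$ with $\chi(X)=\chi(D)$.
\end{lemma}

\begin{proof}
Each directed cycle lies within one strongly-connected component, so the
components can be coloured independently from a common palette.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $X$ be a non-empty set of vertices in a strongly-connected digraph, and let $h$
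be one of the functions $\dist(\cdot,X)$ and $\dist(X,\cdot)$. If $h$ has constant
parity on a directed cycle, then $h$ is constant on that cycle.
\end{lemma}

\begin{proof}
By reversing all edges we may assume that $h=\dist(\cdot,X)$. Along an edge, $h$
drops by at most one. So it never drops along the cycle, and hence it is constant
there.
\end{proof}

\section{Constructions}\label{sec:const}

\subsection{Tournaments with no large strong minor}

The two examples here, and their analysis, are those indicated in~\cite{AGSW}. The
first tournament comes from~\cite{B}.

\begin{construction}
Let $S_1$ have one vertex. For $r\ge2$, form $S_r$ from a vertex $v$ and disjoint
copies $A,B$ of $S_{r-1}$ by setting $\{v\}\to A\to B\to\{v\}$.
\end{construction}

\begin{proposition}\label{prop:Sr}
If $r\ge2$, then $\chi(S_r)=r$ and $\sm(S_r)\le r-1$.
\end{proposition}

\begin{proof}
Both statements hold for the directed triangle $S_2$, so let $r\ge3$ and use
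induction. Colouring $A$ and $B$ with the same $r-1$ colours and giving $v$ a new
one shows that $\chi(S_r)\le r$. With only $r-1$ colours, the colour of $v$ would
appear in both $A$ and $B$, producing a monochromatic directed triangle.

No edge goes from $B$ to $A$. Hence the branch sets that avoid $v$ all lie in $A$
or all lie in $B$, and $\sm(S_r)\le\sm(S_{r-1})+1\le r-1$.
\end{proof}

The second example is a random tournament, treated by the counting argument of
Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE}.

\begin{proposition}\label{prop:random}
For all sufficiently large $r$ there is a tournament $T$ with
$\delta^+(T)\ge\frac1{10}r\sqrt{\log r}$ and $\sm(T)<r$.
\end{proposition}

\begin{proof}
Let $T$ be a uniformly random tournament on $n=\lfloor\frac13r\sqrt{\log r}\rfloor$
vertices. By Chernoff's inequality and a union bound,
$\delta^+(T)\ge n/3\ge\frac1{10}r\sqrt{\log r}$ with probability $1-o(1)$.

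Fix $r$ disjoint non-empty vertex sets. At least $r/2$ of them have size at most
$2n/r$. Between two of these there are at most $4n^2/r^2\le\frac12\log r$ edges, so
they fail to be joined with probability at least $r^{-1/2}$, independently for
different pairs. The $r$ sets are therefore pairwise joined with probability
$\exp(-\Omega(r^{3/2}))$. There are at most
$(r+1)^n=\exp(O(r(\log r)^{3/2}))$ choices for the sets, so $\sm(T)<r$ with
probability $1-o(1)$.
\end{proof}

\subsection{Digraphs with large out-degree and no large strong minor}

In~\cite{AGSW}, Theorem~\ref{thm:negative} is proved by induction on a recursive
construction of Thomassen~\cite{Th}. It is quicker to use a tree with edges back to
ancestors. Examples of this kind are well known; compare DeVos, McDonald, Mohar and
Scheide~\cite{DMMS}.

\begin{construction}
Take the complete $k$-ary rooted tree with leaves at depth $k+1$, directed away
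from the root. Form $D_k$ by adding an edge from each leaf to each of its $k$
proper ancestors other than its parent.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Every vertex of $D_k$ has out-degree $k$. Suppose that $X,Y,Y'$ are the branch sets
of a strong $\ora{K}_3$ minor. Choose a vertex of least depth in each, and let $u$
be a deepest of these three vertices, say $u\in X$. Then $u$ has a parent $p$, and
$p\notin X$. Let $B$ consist of $u$ and its descendants. The other two chosen
vertices lie outside $B$.

The only edge entering $B$ is $pu$, so a strong set that meets both $B$ and its
complement contains both $p$ and $u$. It follows that $X\subseteq B$, and that $Y$
and $Y'$ avoid $B$. Each of $Y,Y'$ sends an edge to $X$, so each contains $p$, a
contradiction.
\end{proof}

\section{Strong minors in tournaments}\label{sec:tourn}

\subsection{Large dichromatic number in tournaments}

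We find the branch sets one at a time, spending two colours on each.

\begin{lemma}\label{lem:dominating}
Every strongly-connected tournament $T$ has a strong set $R$ with $\chi(R)\le2$
such that every vertex outside $R$ is mixed on $R$.
\end{lemma}

\begin{proof}
We may assume that $T$ has more than one vertex. Let $x$ have maximum out-degree,
and let $R_0$ be maximal among the transitive sets with sink $x$. Then
\begin{equation}\label{eq:in}
\text{every vertex outside $R_0$ has an in-neighbour in $R_0$,}
\end{equation}
since otherwise it could be added as a new source. As $x$ has an in-neighbour, the
source $y$ of $R_0$ differs from $x$. Lemma~\ref{lem:triangle} gives a vertex $w$
with $x\to w\to y$. Thus $w\notin R_0$, and $R_0\cup\{w\}$ is strong.

Let $L_i=\{u:\dist(u,R_0)=i\}$, and let $L_k$ be the last non-empty layer. Note
that $w\in L_1$. Choose any $v_k\in L_k$. For $i=k,k-1,\dots,2$ in turn, let $R_i$
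be maximal among the transitive subsets of $L_i$ with source $v_i$, and let
$v_{i-1}\in L_{i-1}$ be an out-neighbour of the sink of $R_i$. Finally, put
\[
R_1=\{v_1,w\}\qquad\text{and}\qquad R=R_0\cup R_1\cup\dots\cup R_k .
\]

\emph{The set $R$ is strong.} Each vertex of $R$ can be reached from the strong set
$R_0\cup\{w\}$ inside $R$, by~\eqref{eq:in}. It can also reach that set inside $R$:
from $R_i$ with $i\ge2$ go through the sink to $v_{i-1}\in R_{i-1}$, and from $R_1$
go directly to $R_0$.

\emph{Every $u\notin R$ is mixed on $R$.} It has an in-neighbour in $R$
by~\eqref{eq:in}. If $u\in L_1$, it has an out-neighbour in $R_0$. If $u\in L_i$
with $i\ge2$, it has one in $R_i$, since otherwise it could be added to $R_i$ as a
new sink.

\emph{Two colours suffice.} Colour $R_i\subseteq L_i$ by the parity of $i$. By
Lemma~\ref{lem:parity}, a monochromatic directed cycle would lie in a single
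$R_i$, and each $R_i$ is transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
The second statement is Proposition~\ref{prop:Sr}. We prove the first by induction
on $r$, the case $r=1$ being trivial. Let $r\ge2$. By Lemma~\ref{lem:component} we
may assume that $T$ is strongly-connected. Take $R$ from
Lemma~\ref{lem:dominating}. Then $\chi(T-R)\ge2(r-1)-1$, so $T-R$ contains a strong
$\ora{K}_{r-1}$ minor. Each of its branch sets is joined to $R$, and adding $R$
gives a strong $\ora{K}_r$ minor.
\end{proof}

\subsection{Large out-degree in tournaments}

Given a family $\mathcal F$ of disjoint strong sets, let $G(\mathcal F)$ be the
undirected graph on $\mathcal F$ in which two sets are adjacent when they are
joined. The union of two joined strong sets is strong, and hence so is the union of
the sets in any connected subgraph of $G(\mathcal F)$. Consequently, a $K_r$ minor
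in $G(\mathcal F)$ gives a strong $\ora{K}_r$ minor in the digraph. It is therefore
enough to make the average degree of $G(\mathcal F)$ large.

\begin{proposition}\label{prop:reduction}
Let $k\ge1$ be an integer and let $T$ be a tournament with $\delta^+(T)\ge300k$.
Then $T$ has a family $\mathcal F$ of disjoint directed triangles and single
vertices such that $G(\mathcal F)$ has average degree at least $k$.
\end{proposition}

\begin{proof}
Replace $T$ by a subtournament whose minimum out-degree $d$ is as large as
possible. Then $d\ge300k$, and every subtournament has a vertex of out-degree at
most $d$.

\medskip
\emph{Step 1. There is a set $Z$ of at most $6d$ vertices such that every vertex
outside $Z$ has at least $2d$ out-neighbours in $Z$.}

If $|V(T)|\le3d$, take $Z=V(T)$. Otherwise delete $3d$ vertices one at a time, each
having out-degree at most $d$ in the tournament that remains, and let $A$ be the
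set of deleted vertices. At most $3d^2$ edges leave $A$, so at most $3d$ vertices
outside $A$ have $d$ or more in-neighbours in $A$. Add these to $A$ to form $Z$.
Every other vertex has at least $2d$ out-neighbours in $A$.

\medskip
\emph{Step 2. If $S\subseteq V(T)$ and $|S|\le d/4$, then $T-S$ has a directed
triangle $\Delta$ such that at least $3d/8$ vertices of $Z$ lie in $\Delta$ or are
mixed on $\Delta$.}

In this step out-neighbourhoods are taken in $T-S$. Let $v$ have minimum out-degree
in $T-S$ and put $N=N^+(v)$, so that $3d/4\le|N|\le d$. For every $a\in N$,
Lemma~\ref{lem:triangle} gives a directed triangle of $T-S$ containing $v$ and $a$.
A vertex in exactly one of $N$ and $N^+(a)$ either lies in this triangle or is
mixed on it. So it suffices to choose $a\in N$ such that $N$ and $N^+(a)$ differ in
at least $3d/8$ vertices of $Z$.
\begin{itemize}
\item If $N\subseteq Z$, choose $a\in N$ with at most $|N|/2$ out-neighbours in
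$N$. Then $N\setminus N^+(a)$ consists of at least $|N|/2\ge3d/8$ vertices of $Z$.
\item Otherwise, choose $a\in N\setminus Z$. By Step 1, $N^+(a)\setminus N$
contains at least $2d-|S|-|N|\ge3d/4$ vertices of $Z$.
\end{itemize}

\medskip
\emph{Step 3. The family.}

Put $m=25k$, so that $3m\le d/4$. Apply Step 2 $m$ times, each time letting $S$ be
the union of the triangles already chosen. We obtain $m$ disjoint triangles, whose
union $U$ has size at most $d/4$. On each of them at least $3d/8-d/4=d/8$ vertices
of $Z\setminus U$ are mixed. Let $\mathcal F$ consist of these triangles and the
single vertices of $Z\setminus U$. Then $G(\mathcal F)$ has at least $md/8$ edges
and at most $m+6d\le25d/4$ vertices, so its average degree is at least $m/25=k$.
\end{proof}

We now use the classical undirected theorem, which is also an ingredient of the
proof in~\cite{AGSW}.

\begin{theorem}[Kostochka~\cite{K}, Thomason~\cite{T}]\label{thm:KT}
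For some absolute constant $c>0$ and all integers $r\ge2$, average degree at least
$cr\sqrt{\log r}$ forces a $K_r$ minor in a graph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The second statement is Proposition~\ref{prop:random}. For the first, put
$C=300(c+1)$. The case $r=1$ is trivial. For $r\ge2$ let
$k=\lceil cr\sqrt{\log r}\,\rceil$, so that $\delta^+(T)\ge300k$, and take
$\mathcal F$ from Proposition~\ref{prop:reduction}. By Theorem~\ref{thm:KT} the
graph $G(\mathcal F)$ has a $K_r$ minor, and hence $\sm(T)\ge r$.
\end{proof}

\section{Strong minors in digraphs}\label{sec:digraphs}

As in~\cite{AGSW}, we use the method of Aboulker et al.~\cite{ACH} of intersecting
an in-layer with an out-layer. The proof in~\cite{AGSW} first finds $r$ pairwise
joined sets and then makes them strong one by one. We instead split off one
finished branch set at each step.

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
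Put $f(r)=(4^r-1)/3$, so that $f(1)=1$ and $f(r)=4f(r-1)+1$. We use induction on
$r$. Let $r\ge2$ and assume, by Lemma~\ref{lem:component}, that $D$ is
strongly-connected. Fix a vertex $v$ and partition $V(D)$ into the sets
\[
W_{i,j}=\{u:\dist(v,u)=i,\ \dist(u,v)=j\}.
\]
Suppose that each $W_{i,j}$ can be coloured with $f(r-1)$ colours. Refine these
colourings by the parities of $i$ and $j$. By Lemma~\ref{lem:parity}, a
monochromatic directed cycle would lie in a single $W_{i,j}$, so there is none.
This gives $\chi(D)\le4f(r-1)$, a contradiction. Hence some $W=W_{i,j}$ has
$\chi(W)>f(r-1)$.

Let $A$ be a maximal acyclic subset of $W$. Every $u\in W\setminus A$ lies on a
directed cycle in $A\cup\{u\}$, and so is mixed on $A$. For each $a\in A$ take a
shortest path from $v$ to $a$ and a shortest path from $a$ to $v$, and let $R$ be
the union of their vertex sets. Then $R$ is strong. Also $R\cap W=A$, because the
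two paths for $a$ meet $W$ only in $a$. Since $\chi(W\setminus A)\ge f(r-1)$, the
set $W\setminus A$ contains a strong $\ora{K}_{r-1}$ minor, and $R$ serves as one
more branch set.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

Proposition~\ref{prop:reduction} makes no reference to complete minors, so it
transfers any average-degree bound for graph minors to tournaments. If average
degree $k\in\mathbb N$ forces a minor of the graph $H$, then every tournament with
minimum out-degree at least $300k$ has disjoint strong sets indexed by $V(H)$ that
are joined along every edge of $H$. For example, by the bound of Reed and
Wood~\cite{RW}, minimum out-degree $O(|V(H)|+|E(H)|)$ suffices. We have not tried
to optimize the constant $300$, and it would be interesting to know its best value.

It is asked in~\cite{AGSW} whether the bound in Theorem~\ref{thm:chi} can be
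lowered to $(1+o(1))r$. We do not settle this. A strong set with more than one
vertex needs two colours, so a positive answer along the present lines would have
to share colours between different branch sets.

\end{document}
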